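# A short elementary proof of the Kalinin–Sadovskaya theorem on Banach cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin and Sadovskaya proved that a Hölder cocycle of invertible operators over a hyperbolic system is uniformly quasiconformal, bounded, or precompact whenever its periodic data is. They also proved that a precompact cocycle preserves a Hölder family of norms. We give a short proof of the whole theorem that uses no invariant measures, Lyapunov exponents or fiber bunching. Boundedness follows by induction from one inequality for the maximal norms of the cocycle. The invariant norms come from a finite covering argument.

## 1. Introduction

Throughout, $(X,f)$ is one of the following systems, and $\rho$ is the metric on $X$:

- a transitive Anosov diffeomorphism of a compact connected manifold;
- a topologically mixing diffeomorphism of a locally maximal hyperbolic set;
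- a mixing subshift of finite type.

Let $V\ne0$ be a Banach space and $L(V)$ the space of bounded operators on $V$. The group $GL(V)$ of invertible operators is a topological group, complete in the metric
$$d(g,h)=\|g-h\|+\|g^{-1}-h^{-1}\|.$$
Let $A:X\to GL(V)$ satisfy $d(A(x),A(y))\le c\,\rho(x,y)^\beta$, where $c>0$ and $0<\beta\le1$. It generates the cocycle
$$A^0_x=\mathrm{Id},\qquad A^n_x=A(f^{n-1}x)\cdots A(x),\qquad A^{-n}_x=(A^n_{f^{-n}x})^{-1}\qquad(n\ge1).$$
Put $Q(x,n)=\|A^n_x\|\,\|(A^n_x)^{-1}\|$ and
$$\mathcal A_P=\{A^k_p: f^kp=p,\ k\ge1\},\qquad \mathcal A_X=\{A^n_x:x\in X,\ n\in\mathbb Z\}.$$

**Theorem** (Kalinin–Sadovskaya [KS18, Theorem 1.3]).

**(i)** If $Q(p,k)$ is bounded over all $p$ and $k\ge1$ with $f^kp=p$, then $Q$ is bounded on $X\times\mathbb Z$.

**(ii)** If $\mathcal A_P$ is bounded in $(GL(V),d)$, then so is $\mathcal A_X$.

**(iii)** If $\mathcal A_P$ has compact closure in $(GL(V),d)$, then so does $\mathcal A_X$.

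**(iv)** If $\mathcal A_X$ has compact closure, then there are norms $\|\cdot\|_x$ on $V$ and constants $M,L$ such that, for all $x,y\in X$ and $v\in V$,
$$\|A(x)v\|_{fx}=\|v\|_x,\qquad \|v\|\le\|v\|_x\le M\|v\|,\qquad \big|\|v\|_x-\|v\|_y\big|\le L\rho(x,y)^\beta\|v\|.$$

The inequalities in (iv) give $\sup_{v\ne0}\big|\log(\|v\|_x/\|v\|_y)\big|\le L\rho(x,y)^\beta$. This is Hölder continuity for the metric on norms used in [KS18].

### Previous proofs

The finite-dimensional results are due to Kalinin [K], Kalinin–Sadovskaya [KS10] and de la Llave–Windsor [LW]. The proof for Banach spaces in [KS18] has three stages.

1. The distortion $Q$ is shown to grow subexponentially. This is imported from the periodic approximation of Lyapunov exponents [KS19], which uses the subadditive ergodic theorem, a lemma of Karlsson and Margulis [KM], and tempered Lyapunov norms.
2. The cocycle is therefore fiber bunched, so the holonomy estimates of [KS13] apply. Estimates along a dense orbit then give (i), (ii) and (iii) in turn.
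3. For (iv), a measurable invariant family is constructed in a compact space of norms. It is shown to be Hölder using Lusin's theorem, Birkhoff's theorem and the product structure of the measure of maximal entropy.

The shortest earlier route I know from periodic data to subexponential growth of norms in this setting is that of Grabarnik and Guysinsky [GG]. It avoids Lyapunov norms. It still uses the ergodic theorems of Kingman and Birkhoff, the Karlsson–Margulis lemma, and the variational principle for the maximal growth rate. The later work [S17, S19] on related problems also goes through Lyapunov exponents and invariant measures. I know of no earlier proof of the theorem without ergodic theory.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

- Stages 1 and 2 are replaced by inequality (5) below, which improves any exponential bound on the cocycle by a fixed factor. Finitely many applications turn the trivial exponential bound into a uniform one. This proves (ii), and the same estimates prove (iii).
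- Part (i) is part (ii) applied to the conjugation action on $L(V)$.
- The measure theory in stage 3 is replaced by choosing a point that maximizes the size of a finite set (Lemma 3).

No result about cocycles is cited. The only dynamical input is the list of textbook properties of $f$ in Section 2.

Some ingredients are borrowed. Lemma 1 is a weak form of Bowen's specification property [B]. The telescoping in Lemma 2 is standard and appears in [GG, KS19]. Formula (6), and the plan of comparing norms along stable and unstable leaves, come from [KS18]. Lemma 3 is a finite form of the idea behind Fort's theorem on continuity points of semicontinuous set-valued maps [F].

## 2. Preliminaries

### The base

Call $x$ and $y$ *$(n,\delta)$-close* if $\rho(f^ix,f^iy)\le\delta$ for $0\le i<n$. There are constants $D\ge1$, $\delta_0>0$ and $0<\lambda<1$ for which the following hold.

**(H1) Anosov closing lemma.** For each $\delta>0$ there is $\eta>0$ with this property. If $x_0,\dots,x_m\in X$ satisfy $x_m=x_0$ and $\rho(fx_i,x_{i+1})<\eta$ for $0\le i<m$, then some $p=f^mp\in X$ satisfies $\rho(f^ip,x_i)\le\delta$ for $0\le i<m$.

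**(H2) Exponential closeness.** If $x,y$ are $(n,\delta)$-close and $\delta\le\delta_0$, then
$$\rho(f^ix,f^iy)\le D\delta\,\lambda^{\min(i,\,n-1-i)}\qquad(0\le i<n).$$

**(H3) Local product structure.** If $\delta:=D\rho(x,y)\le\delta_0$, then there is $z\in X$ with
$$\rho(f^ix,f^iz)\le\delta\lambda^i,\qquad \rho(f^{-i}y,f^{-i}z)\le\delta\lambda^i\qquad(i\ge0).$$

**(H4) Transitivity.** There is a point $w$ whose orbit visits every nonempty open set at infinitely many positive times and at infinitely many negative times.

For diffeomorphisms, (H1)–(H3) are in [KH, §6.4]; see in particular 6.4.15 and 6.4.16. For subshifts they follow directly from the definition of the metric. All three kinds of system are topologically mixing; for the Anosov case see [KH, §18.3]. So (H4) is Baire's theorem applied to the open dense sets $\bigcup_{n\ge m}f^{n}U$ and $\bigcup_{n\ge m}f^{-n}U$, where $m\ge1$ and $U$ runs over a countable base of nonempty open sets.

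**Lemma 1.** *For each $\delta>0$ there is $N=N(\delta)$ such that, for all $x\in X$ and $n\ge1$, the point $x$ is $(n,\delta)$-close to a point $p=f^{n+k}p$ with $1\le k\le N$.*

*Proof.* Take $\eta$ from (H1). By (H4) and compactness, there are $m<N$ such that each of the sets $\{f^aw:0\le a<m\}$ and $\{f^bw:m\le b\le N\}$ meets every open ball of radius $\eta$. Given $x$ and $n$, choose such $a,b$ with $\rho(f^nx,f^aw)<\eta$ and $\rho(f^bw,x)<\eta$. Apply (H1) to
$$x,\dots,f^{n-1}x,\ f^aw,\dots,f^{b-1}w,\ x,$$
and put $k=b-a$. ∎

### Comparing two products

For $g\in GL(V)$ write $|g|=\max(\|g\|,\|g^{-1}\|)\ge1$. Directly from the definitions,
$$|gh|\le|g|\,|h|,\qquad |g|\le|h|+d(g,h),\qquad d(agb,ahb)\le|a|\,|b|\,d(g,h).\tag{1}$$
Inversion preserves both $|\cdot|$ and $d$. A set is $d$-bounded exactly when $|\cdot|$ is bounded on it. Put
$$M_n=\max_{x\in X}|A^n_x|\quad(n\ge0),\qquad K=M_1,\qquad \theta=\lambda^{\beta/2},\qquad C=2cD^\beta.$$
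Then $M_0=1$ and $M_n\le K^n$. The supremum of $|\cdot|$ on $\mathcal A_X$ is $M:=\sup_nM_n$, which for now may be infinite.

**Lemma 2.** *If $x,y$ are $(n,\delta)$-close and $\delta\le\delta_0$, then*
$$d(A^n_x,A^n_y)\le C\delta^\beta\sum_{i=0}^{n-1}\theta^{2i}M_iM_{n-1-i}.\tag{2}$$
*In particular, if $M<\infty$, then*
$$d(A^n_x,A^n_y)\le C'\delta^\beta,\qquad\text{where } C'=CM^2/(1-\theta^2).\tag{3}$$

*Proof.* Let $g_i=A^{n-i}_{f^ix}A^i_y$, so that $g_0=A^n_x$ and $g_n=A^n_y$. For $0\le i<n$,
$$g_i=A^{n-1-i}_{f^{i+1}x}\,A(f^ix)\,A^i_y,\qquad g_{i+1}=A^{n-1-i}_{f^{i+1}x}\,A(f^iy)\,A^i_y.$$
By (1), (H2) and the Hölder condition,
$$d(g_i,g_{i+1})\le M_{n-1-i}M_i\,c(D\delta)^\beta\big(\theta^{2i}+\theta^{2(n-1-i)}\big).$$
Sum over $i$ and use the symmetry $i\leftrightarrow n-1-i$. ∎

## 3. Proof of (i), (ii) and (iii)

### Proof of (ii)

Let $P\ge1$ bound $|\cdot|$ on $\mathcal A_P$, and let $0<\delta\le\delta_0$. Given $x$ and $n\ge1$, take $p$ and $k$ from Lemma 1. Then
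$$A^n_p=(A^k_{f^np})^{-1}A^{n+k}_p,\qquad A^{n+k}_p\in\mathcal A_P,\qquad 1\le k\le N(\delta).\tag{4}$$
Hence $|A^n_p|\le K^{N(\delta)}P$. Since $|A^n_x|\le|A^n_p|+d(A^n_x,A^n_p)$, Lemma 2 gives
$$M_n\le K^{N(\delta)}P+C\delta^\beta\sum_{i=0}^{n-1}\theta^{2i}M_iM_{n-1-i}\qquad(n\ge1,\ 0<\delta\le\delta_0).\tag{5}$$

**Claim.** *Let $r\ge1$ and $s=\max(1,\theta r)$. If the sequence $M_n/r^n$ is bounded, then so is $M_n/s^n$.*

Suppose that $M_n\le Br^n$ for all $n\ge0$, and put $u_n=M_n/s^n$. Since $\theta r\le s$, we have $\theta^{2i}M_i\le B\theta^is^i$. Divide (5) by $s^n$ and use $s\ge1$:
$$u_n\le K^{N(\delta)}P+CB\delta^\beta\sum_{i=0}^{n-1}\theta^iu_{n-1-i}\le K^{N(\delta)}P+\frac{CB\delta^\beta}{1-\theta}\,\max_{j<n}u_j.$$
Fix $\delta\le\delta_0$ so small that $CB\delta^\beta/(1-\theta)\le\frac12$. As $u_0=1$, induction on $n$ gives $u_n\le2K^{N(\delta)}P$ for all $n$. This proves the claim.

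The sequence $M_n/r^n$ is bounded for $r=K$. After $j$ applications of the claim, it is bounded for $r=\max(1,\theta^jK)$. This number equals $1$ for large $j$, so $M<\infty$. ∎

### Proof of (i)

For $g\in GL(V)$, define an operator $\hat g$ on the Banach space $L(V)$ by $\hat g(T)=gTg^{-1}$. The map $g\mapsto\hat g$ is a homomorphism, and $\|\hat g\|\le\|g\|\,\|g^{-1}\|$.

In fact equality holds. For unit vectors $v\in V$ and $\ell\in V^*$, the operator $T=\ell(\cdot)v$ has norm $1$, and $\|\hat g(T)\|=\|gv\|\,\|\ell\circ g^{-1}\|$. The supremum over $v$ and $\ell$ is $\|g\|\,\|g^{-1}\|$, because an operator and its adjoint have the same norm. The same applies to $g^{-1}$, so
$$|\hat g|=\|g\|\,\|g^{-1}\|.$$

If $|g|,|h|\le K$, then the identity
$$\hat g(T)-\hat h(T)=(g-h)Tg^{-1}+hT(g^{-1}-h^{-1})$$
and its analogue for the inverses give $d(\hat g,\hat h)\le2K\,d(g,h)$. Thus $x\mapsto\widehat{A(x)}$ generates a Hölder cocycle $\hat A$ on $L(V)$, and $|\hat A^n_x|=Q(x,n)$. Apply (ii) to $\hat A$. ∎

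### Proof of (iii)

By (ii), $M<\infty$. For $0<\delta\le\delta_0$, the set
$$S_\delta=\big\{(A^k_y)^{-1}g:\ 1\le k\le N(\delta),\ y\in X,\ g\in\overline{\mathcal A_P}\big\}$$
is compact, being a continuous image of a compact set. By Lemma 1, (3) and (4), every $A^n_x$ with $n\ge1$ lies within $C'\delta^\beta$ of $S_\delta$. Since $\delta$ is arbitrarily small, these operators form a totally bounded set.

The set $\mathcal A_X$ consists of these operators, their inverses and the identity, so it is totally bounded too. Its closure is compact because $(GL(V),d)$ is complete. ∎

## 4. Proof of (iv)

Assume that $\mathcal A_X$ has compact closure. In particular $M<\infty$. Define norms on $V$ by
$$\varphi_x(v)=\sup_{n\in\mathbb Z}\|A^n_xv\|.\tag{6}$$
They satisfy
$$\|v\|\le\varphi_x(v)\le M\|v\|,\qquad \varphi_{f^nx}(A^n_xv)=\varphi_x(v)\quad(n\in\mathbb Z).\tag{7}$$
Put $\Delta(x,y)=\sup_{\|v\|\le1}|\varphi_x(v)-\varphi_y(v)|$. This is a pseudometric on $X$, bounded by $M$.

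**Lemma 3.** *For each $\varepsilon>0$ there is a nonempty open set $U\subset X$ such that $\Delta(x,y)\le\varepsilon$ for all $x,y\in U$.*

*Proof.* Cover $\mathcal A_X$ by finitely many open sets $W_1,\dots,W_q$ of diameter at most $\varepsilon$, and let
$$I(x)=\{j:\ A^n_x\in W_j\text{ for some }n\in\mathbb Z\}.$$
If $I(x)=I(y)$, then each $A^n_x$ is within $\varepsilon$ of some $A^m_y$ and vice versa, so $\Delta(x,y)\le\varepsilon$.

Choose $x_0$ for which $I(x_0)$ has the largest possible number of elements. Each map $x\mapsto A^n_x$ is continuous, so $I(x)\supset I(x_0)$ for all $x$ in an open neighborhood $U$ of $x_0$. By maximality, $I(x)=I(x_0)$ on $U$. ∎

**The norms are Hölder on a dense orbit.** Let $O$ be the orbit of the point $w$ in (H4). Take $x,y\in O$ with $\delta:=D\rho(x,y)\le\delta_0$, and take $z$ from (H3). Fix $\varepsilon>0$ and take $U$ from Lemma 3.

The forward orbit of $x$ accumulates at a point of $U$, and $\rho(f^nx,f^nz)\to0$. So there is $n\ge1$ with both $f^nx$ and $f^nz$ in $U$. The points $x,z$ are $(n,\delta)$-close. Hence, for $\|v\|\le1$, (7) and (3) give
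$$
\begin{aligned}
|\varphi_x(v)-\varphi_z(v)|
&=\big|\varphi_{f^nx}(A^n_xv)-\varphi_{f^nz}(A^n_zv)\big|\\
&\le\Delta(f^nx,f^nz)\,\|A^n_xv\|+\varphi_{f^nz}(A^n_xv-A^n_zv)\\
&\le M\varepsilon+MC'\delta^\beta.
\end{aligned}
$$
Since $\varepsilon$ is arbitrary, $\Delta(x,z)\le MC'\delta^\beta$.

In the same way, there is $n\ge1$ with $f^{-n}y$ and $f^{-n}z$ in $U$. These two points are $(n,\delta)$-close, so
$$d(A^{-n}_y,A^{-n}_z)=d(A^n_{f^{-n}y},A^n_{f^{-n}z})\le C'\delta^\beta.$$
The computation above, with $(y,-n)$ in place of $(x,n)$, gives $\Delta(y,z)\le MC'\delta^\beta$. Therefore
$$\Delta(x,y)\le2MC'D^\beta\rho(x,y)^\beta.$$

For pairs with $D\rho(x,y)>\delta_0$ we use $\Delta\le M$. With $L=MD^\beta\max(2C',\delta_0^{-\beta})$, we obtain
$$|\varphi_x(v)-\varphi_y(v)|\le L\rho(x,y)^\beta\|v\|\qquad(x,y\in O,\ v\in V).\tag{8}$$

**Extension to $X$.** The orbit $O$ is dense. By (8), for each $v$ the function $x\mapsto\varphi_x(v)$ on $O$ has a unique continuous extension $x\mapsto\|v\|_x$ to $X$. Homogeneity, the triangle inequality, the bounds in (7), and the estimate (8) all pass to the limit. So the $\|\cdot\|_x$ are norms satisfying the inequalities in (iv).

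Those inequalities make $(x,v)\mapsto\|v\|_x$ jointly continuous. The identity $\|A(x)v\|_{fx}=\|v\|_x$ holds on the invariant set $O$ by (7), and hence on $X$ by continuity. This completes the proof of the theorem. ∎

## 5. Two remarks

**The constants are explicit.** In (ii), set $B_0=1$ and
$$\delta_j=\min\Big\{\delta_0,\Big(\frac{1-\theta}{2CB_j}\Big)^{1/\beta}\Big\},\qquad B_{j+1}=2K^{N(\delta_j)}P.$$
The proof shows that $M\le B_J$ for $J=\lceil\log K/\log(1/\theta)\rceil$. This bound depends only on the base system and on $\beta$, $c$, $K$ and $P$.

**Measurable invariant norms.** The argument also recovers the auxiliary result [KS18, Proposition 1.5]: a continuous cocycle with precompact $\mathcal A_X$, over any homeomorphism of a metric space, preserves a bounded Borel family of norms. Indeed, (7) and the proof of Lemma 3 use no hyperbolicity. Each set $\{x:j\in I(x)\}$ is open, so the finitely many level sets of $I$ are Borel, and each has $\Delta$-diameter at most $\varepsilon$. Thus $x\mapsto\varphi_x$ is a uniform limit of Borel maps with finitely many values, and so it is Borel.
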